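\documentclass[12pt,rmp,natbib,showkeys]{revtex4}

\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\Rp}{\operatorname{Re}}
\newcommand{\Ip}{\operatorname{Im}}

\begin{document}

\title{Real Relaxation Spectrum of L\'evy Flights in Steep Potential Wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\'evy flights in a potential well violate detailed balance. We prove
that their relaxation rates are nevertheless real in every well
$|x|^{2m}$, $m=2,3,\dots$, for every L\'evy index and in every
dimension. The same holds for a family of anharmonic wells and for
truncated flights. On the line the rates are simple, and their modes
are alternately odd and even. For stable noise in the well $x^{2m}$ we
obtain the asymptotic law of the rates, and for Cauchy noise in the
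quartic well we find the rates of all even modes exactly.
\end{abstract}


\keywords{L\'evy flights, relaxation, fractional Fokker--Planck
equation, non-self-adjoint operators}

\maketitle

The way in which a noisy nonlinear system forgets its initial state
governs its correlation functions, its line shapes and its response to
weak signals. For overdamped Brownian motion in a potential this
process is well understood. Detailed balance makes the Fokker--Planck
operator self-adjoint, its eigenvalues are real, and on the line
Sturm's theory orders them~[Risken, 1989]. Far from equilibrium the
eigenvalues may be complex, and the system then oscillates as it
relaxes. L\'evy flights in a force field are a basic example of motion
without detailed balance~[Garbaczewski \& \.Zaba, 2020].

The editorial~[Spagnolo \& Dubkov, 2008] names L\'evy flights in smooth
monostable potentials among the subjects of a workshop held in memory
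of A.~N.~Malakhov. It states no theorem, so we take up this subject and
compare our results with the literature on it. The stationary states in
steep wells have been studied in detail~[Chechkin \emph{et al.}, 2003,
2004; Dubkov \& Spagnolo, 2007]. On the dynamical side we mention the
exact correlation time for Cauchy noise in the quartic well~[Dubkov \&
Spagnolo, 2013], the asymptotics of the power spectrum~[Kharcheva
\emph{et al.}, 2016] and the proof of exponential ergodicity~[Zhang \&
Zhang, 2022]. The eigenvalues are known for the parabolic well, where
the Fourier transform gives a first-order equation and the observed
rates depend on the tails of the initial state~[Toenjes \emph{et al.},
2013, 2014; Janakiraman \& Sebastian, 2014; see also Chan \emph{et al.},
2024]. To our knowledge, the reality of the spectrum had not been
established for stable noise of index $\alpha<2$ in any steeper
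polynomial well.

We consider the Langevin equation in $\mathbb R^d$
\begin{equation}\label{sde}
dX_t=-\nabla U(X_t)\,dt+dL_t,\qquad
\nabla U(x)=x\,G(|x|^2),\qquad G(s)=\prod_{i=1}^{m-1}(s+b_i^2),
\end{equation}
with $m\ge2$ and $b_i\ge0$. Throughout, $n=2m-1$ is the degree of the
force. This family contains the wells $|x|^{2m}/2m$ and the oscillator
$b^2|x|^2/2+|x|^4/4$. The noise is an isotropic L\'evy process,
\[
\langle e^{ik\cdot L_t}\rangle=e^{-t\psi(|k|)},\qquad
\psi(|k|)=D|k|^2+\int(1-\cos k\cdot x)\,\nu(x)\,dx,\qquad D\ge0 .
\]
We assume that
\begin{equation}\label{noise}
\int\nu\,dx=\infty,\qquad \int\log(1+|x|^2)\,\nu\,dx<\infty,\qquad
\psi\text{ is nondecreasing}.
\end{equation}
The last condition holds whenever $|x|^d\nu(x)$ is nonincreasing in
$|x|$, as the substitution $x\to x/|k|$ shows. Thus (\ref{noise}) covers
stable noise, $\psi(k)=k^\alpha$ with $0<\alpha<2$, and its exponential
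and sharp truncations, with or without added thermal noise. The
function $\psi$ is continuous, positive for $k>0$ and unbounded, and
$\psi(2k)\le4\psi(k)$.

Let $T_t\mu$ be the distribution at time $t$ when the initial
distribution is $\mu$. We extend $T_t$ linearly to finite complex
measures, with the total variation norm, and denote by $\mathcal M_0$
the measures of total mass zero. A nonzero $\mu\in\mathcal M_0$ is a
\emph{mode} with \emph{relaxation rate} $\lambda$ if
$T_t\mu=e^{-\lambda t}\mu$ for all $t\ge0$.

\begin{theorem}
In every dimension all relaxation rates are real and positive. For
$t>0$ the operator $T_t$ is compact, and its nonzero spectrum on
$\mathcal M_0$ consists of the corresponding numbers $e^{-\lambda t}$.
\end{theorem}

\begin{theorem}
For $d=1$ the rates form an infinite sequence
$0<\lambda_1<\lambda_2<\cdots\to\infty$. Each is algebraically simple,
and its mode $\mu_j$ has parity $(-1)^j$. There is a unique stationary
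distribution $\mu_{\rm st}$, and for every $N$ and every initial
probability distribution $\mu$,
\begin{equation}\label{exp}
\Big\|T_t\mu-\mu_{\rm st}-\sum_{j=1}^Nc_j(\mu)\,e^{-\lambda_jt}\mu_j\Big\|
\le C_Ne^{-\lambda_{N+1}t},
\end{equation}
where the $c_j$ are bounded linear functionals and $C_N$ does not
depend on $\mu$.
\end{theorem}

\begin{theorem}
Let $d=1$, $U=x^{2m}/2m$ and $\psi(k)=k^\alpha$, $0<\alpha<2$. As
$\Lambda\to\infty$, the number of rates not exceeding $\Lambda$ satisfies
\begin{equation}\label{weyl}
\mathcal N(\Lambda)\sim\frac{2}{\pi\alpha}\cos\frac{\pi}{2n}\;
{\rm B}\Big(\frac{n-1}{n\alpha},\frac{n+1}{n}\Big)\Lambda^\rho,
\qquad \rho=\frac{\alpha+n-1}{n\alpha},
\end{equation}
where ${\rm B}$ is the beta function. For $m=2$ and $\alpha=1$ one has
exactly $\lambda_{2j}=3j$.
\end{theorem}

As in the work on stationary states, we use the Fourier transform to
obtain an ordinary differential equation of order $n$. The main tool is
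then the total angle swept by the successive derivatives of a complex
solution. It is a complex counterpart of the number of cyclic sign
changes in the theory of totally positive systems~[Gantmacher \& Krein,
2002; Schwarz, 1970; Mallet-Paret \& Smith, 1990], and we estimate it as
one estimates the total curvature of an inscribed polygon~[Milnor,
1950]. Related equations of order $n$ and their Wronskians appear in
the theory of integrable models~[Dorey \emph{et al.}, 2000]. Reality
without self-adjointness is also known for second-order operators such
as $-\partial_x^2+ix^3$~[Dorey \emph{et al.}, 2001; Shin, 2002], and
Ramond~[2026] has proved simplicity and a counting law with the same
cosine factor for $-\partial_x^2+ix^n$. Those proofs rotate the equation
in the complex plane. Ours stays on the real axis and needs no
analyticity of $\psi$.

\section*{Reduction to an ordinary differential equation}

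Put $\hat\mu(k)=\int e^{ik\cdot x}\mu(dx)$, $f(x)=\log(1+|x|^2)$ and
\[
\mathcal R=\int_0^\infty e^{-t}T_t\,dt,\qquad
\mathcal H=\psi(|k|)+(k\cdot\nabla_k)\,G(-\nabla_k^2).
\]

\begin{lemma}\label{L1}
For $t>0$ the operator $T_t$ is compact, and $f$ is integrable with
respect to every measure in its range. If $f$ is $\mu$-integrable, then
$\mathcal R\mu$ has a finite absolute moment of order $n-1$, and
$(\mathcal H+1)\widehat{\mathcal R\mu}=\hat\mu$ for $k\ne0$.
\end{lemma}

\pf Let $Z=X-L$ and $M=\sup_{s\le t}|L_s|$. For $s\le t$ we have
$d|Z_s|/ds\le-(|Z_s|/2)^n$ whenever $|Z_s|>2M$. Hence there is no
explosion and, whatever the initial point,
\begin{equation}\label{down}
|X_t|\le3M+Ct^{-1/(n-1)}.
\end{equation}
By (\ref{noise}), $\log(1+M^2)$ has a finite mean~[Sato, 1999, Theorems
25.3 and 25.18]. So $\int f\,d(T_t\delta_x)$ is bounded in $x$.

Since $U$ is convex, two solutions driven by the same noise never move
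apart. Let $\nu_\varepsilon$ be the restriction of $\nu$ to
$|x|>\varepsilon$, and let $v_\varepsilon$ be its mass. We use the
standard device of conditioning on the noise before the first jump
larger than $\varepsilon$ and integrating over that jump. It gives
\[
\|T_t\delta_x-T_t\delta_{x'}\|\le2e^{-v_\varepsilon t}
+v_\varepsilon^{-1}\sup_{|h|\le|x-x'|}
\|\nu_\varepsilon(\cdot+h)-\nu_\varepsilon\|_{L^1}.
\]
As $v_\varepsilon\to\infty$, the map $x\mapsto T_t\delta_x$ is norm
continuous. Therefore $\mu\mapsto T_t(1_{|x|\le r}T_t\mu)$ is compact.
By (\ref{down}) these operators converge in norm to $T_{2t}$ as
$r\to\infty$.

The function $f$ has bounded first and second derivatives, and
$|f(x+h)-f(x)|\le\log2+f(h)$. So the generator $\mathcal A$ of
(\ref{sde}) satisfies $\mathcal Af\le C-|x|^{n-1}$. It\^o's formula and
Fatou's lemma give $\int|x'|^{n-1}(\mathcal R\delta_x)(dx')\le f(x)+C$,
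which is the moment bound. Finally,
$\int(g-\mathcal Ag)\,d(\mathcal R\mu)=\int g\,d\mu$ for Schwartz
functions $g$, and $\mathcal Ae^{ik\cdot x}=-\mathcal He^{ik\cdot x}$.
This gives the equation. \eop

Let $E\subset\mathcal M_0$ be a generalized eigenspace of some
$T_{t_0}$ for a nonzero eigenvalue. It is finite-dimensional and
invariant. The semigroup is weakly continuous, so it acts on $E$ as
$e^{-tA}$ for a matrix $A$. The eigenvalues of $A$ are rates, they have
nonnegative real parts, and $\mathcal R=(1+A)^{-1}$ on $E$. Every mode
lies in such a space. By Lemma~\ref{L1}, each $\mu\in E$ satisfies
\begin{equation}\label{reg}
\hat\mu\in C^{n-1}(\mathbb R^d),\qquad\hat\mu(0)=0,\qquad
\mathcal H\hat\mu=\widehat{A\mu}\quad(k\ne0).
\end{equation}
To prove Theorem~1 it remains to locate the rates.

We take $d=1$ until further notice. The semigroup commutes with
reflection, so modes can be chosen even or odd. For $k>0$ the function
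$\phi=\hat\mu$ solves
\begin{equation}\label{ode}
-\partial_k\,G(-\partial_k^2)\,\phi=P\phi,\qquad
P(k)=\frac{\psi(k)-\lambda}{k}.
\end{equation}
For $1\le i\le m-1$ put $\beta_{2i-2}=-\beta_{2i-1}=b_i\tanh b_ik$, so
that $\partial_k^2-b_i^2=(\partial_k-\beta_{2i-1})(\partial_k-\beta_{2i-2})$.
With $y_0=\phi$ and $\sigma=(-1)^{m-1}$, Eq.~(\ref{ode}) becomes the
cyclic system
\begin{equation}\label{sys}
-y_j'=y_{j+1}-\beta_jy_j\quad(0\le j\le n-2),\qquad
-y_{n-1}'=\sigma Py_0 .
\end{equation}
The $\beta_j$ are odd functions, so the parity of $y_j$ alternates with
$j$. By (\ref{reg}), an even mode has $y_j(0)=0$ for $j\in I_+$, and an
odd mode has $y_j(0)=0$ for $j\in I_-$, where
\[
I_+=\{0,1,3,\dots,n-2\},\qquad I_-=\{0,2,4,\dots,n-1\}.
\]
Both sets have $m$ elements.

\begin{lemma}\label{L2}
For every complex $\lambda$, the solutions of (\ref{ode}) that are
bounded at infinity form a space $V(\lambda)$ of dimension $m$, which
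depends holomorphically on $\lambda$. They decay faster than any power
together with their derivatives up to order $n$, locally uniformly in
$\lambda$. As $R\to\infty$, $V(\lambda)$ is the limit of the spaces
$V_R(\lambda)$ defined by $y_0(R)=\dots=y_{m-2}(R)=0$.
\end{lemma}

\pf Let $\lambda$ range over a compact set. On an interval in
$[1,\infty)$ of length between 1 and 2 we have the interpolation
inequality
$\|\phi^{(r)}\|\le C\|\phi\|+C\|\phi\|^{1-r/n}\|\phi^{(n)}\|^{r/n}$, in
the $L^2$ norm and in the uniform norm. Together with (\ref{ode}) and
$\psi(2k)\le4\psi(k)$ it gives, for any point $k$ of the interval,
\begin{equation}\label{int}
\|\phi^{(r)}\|\le C\,(1+\psi(k)/k)^{r/n}\|\phi\|,\qquad 0\le r\le n .
\end{equation}
Write $G(s)=\sum g_rs^r$ and put
\[
W=\sum_{r=0}^{m-1}g_r\sum_{i+j=2r}(-1)^{r+i}\,\overline{\phi^{(i)}}\,\phi^{(j)}.
\]
Then $W$ is real, and $2\Rp P\,|\phi|^2=-W'$. Moreover,
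$W=|\phi^{(m-1)}|^2$ at any point where
$\phi=\dots=\phi^{(m-2)}=0$. Multiplying by $k^s$ and integrating,
\begin{equation}\label{en0}
2\int_\kappa^Rk^{s-1}(\psi-\Rp\lambda)|\phi|^2dk
=\kappa^sW(\kappa)-R^sW(R)+s\int_\kappa^Rk^{s-1}W\,dk .
\end{equation}
By (\ref{int}) the last term is at most
$C_s\int_\kappa^Rk^{s-1}(1+\psi/k)|\phi|^2dk$ when $R\ge\kappa+1$.
Since $1+\psi/k=o(\psi)$, there is $\kappa=\kappa(s)$ for which
\begin{equation}\label{en}
\int_\kappa^Rk^{s-1}\psi\,|\phi|^2dk\le\kappa^sW(\kappa)-R^sW(R).
\end{equation}

On $V_R$ we have $W(R)\ge0$, so the integral is at most $C_s|y(1)|^2$,
uniformly in $R$. If $R_i\to\infty$ and $\lambda_i\to\lambda$, every
limit point of $V_{R_i}(\lambda_i)$ is therefore an $m$-dimensional
space of solutions with the stated decay.

Conversely, let $\phi$ be bounded. Then $W=O(k)$, by (\ref{int}) and
$\psi=O(k^2)$. If $\phi=\dots=\phi^{(m-1)}=0$ at $\kappa(-3)$, then
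(\ref{en}) with $s=-3$ and $R\to\infty$ gives $\phi=0$. So
$\dim V(\lambda)\le m$. All the limit points thus coincide with
$V(\lambda)$. The convergence is locally uniform in $\lambda$, and the
limit is holomorphic. \eop

The singularity at $k=0$ is mild. Put $q(k)=\int_k^1P$ and replace
$y_{n-1}$ by $\tilde y_{n-1}=y_{n-1}-\sigma qy_0$, keeping
$\tilde y_j=y_j$ for $j<n-1$. The system for $\tilde y$ has
coefficients $O(|\log k|)$, which are integrable and entire in
$\lambda$. So $\tilde y(0)$ exists and determines the solution. If
$y_0(0)=0$, then $y_0=O(k)$ and $y(0)=\tilde y(0)$.

Let $V(k,\lambda)\subset\mathbb C^n$ be the space of the values $y(k)$
of the solutions in $V(\lambda)$. Choose a basis of $V(\lambda)$,
locally holomorphic in $\lambda$. For an $m$-element set
$I\subset\{0,\dots,n-1\}$, let $Y_I(k,\lambda)$ be the minor formed by
the rows $I$, in increasing order. If $0\in I$, this minor is unchanged
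by the passage to $\tilde y$. The limit $\Delta_I(\lambda)=Y_I(0,\lambda)$
then exists and is holomorphic. It vanishes exactly when some nonzero
solution in $V(\lambda)$ has $y_j(0)=0$ for all $j\in I$. We write
$\Delta_\pm=\Delta_{I_\pm}$. Every rate is a zero of $\Delta_+$ or
$\Delta_-$. Ratios of minors and orders of zeros do not depend on the
basis, and the ratios are real for real $\lambda$.

\section*{Angular length and reality of the rates}

Let $\Omega=\{\Ip\lambda<0\}\cup(-\infty,0]$. For $\lambda\in\Omega$
put $\chi(k)=\arg P(k)$. Because $\psi$ is nondecreasing, $\chi$ is
nonincreasing. It tends to zero at infinity, and $\chi(0+)<\pi$.

Given $\chi\in[0,\pi]$ and a nonzero $y\in\mathbb C^n$, extend $y$ to an
infinite sequence by $y_{j+n}=\sigma e^{i\chi}y_j$. Delete the zero
entries, and add up over one period the angles, taken in $[0,\pi]$,
between each entry and the next. We call the sum the \emph{angular
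length} $\ell_\chi(y)$. It has three elementary properties.

(i) It is lower semicontinuous in $(y,\chi)$. Indeed, by the triangle
inequality, deleting entries cannot increase it.

(ii) $|\ell_\chi(y)-\ell_{\chi'}(y)|\le|\chi-\chi'|$, because only one
of the angles depends on $\chi$.

(iii) It is unchanged when entries are multiplied by positive numbers,
and it does not increase under the operation $y_j\to y_j+cy_{j+1}$,
$c\ge0$, performed in every period. Indeed, the new entry lies in the
cone spanned by $y_j$ and $y_{j+1}$. Inserting it between them leaves
the length unchanged, and we then delete the old $y_j$.

\begin{lemma}\label{L3}
Consider any system (\ref{sys}) with real continuous $\beta_j$ and
continuous $P=|P|e^{i\chi}$, where $\chi$ is continuous and
nonincreasing with values in $[0,\pi]$. Along every nonzero solution,
$\ell_{\chi(k)}(y(k))-\chi(k)$ is a nondecreasing function of $k$.
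\end{lemma}

\pf The last equation of (\ref{sys}) reads $-y_{n-1}'=|P|y_n$. Up to an
error $o(h)$, the passage from $k$ to $k-h$ is a product of a positive
diagonal matrix and $n$ operations of type (iii), with $\chi$ frozen.
These do not increase the length. By (ii), updating $\chi$ after the
step increases the length by at most $\chi(k-h)-\chi(k)$. Compose the
steps, let $h\to0$ and use (i). \eop

Call an $m$-dimensional subspace of $\mathbb C^n$
\emph{$\chi$-admissible} if all its nonzero vectors satisfy
\begin{equation}\label{adm}
\ell_\chi(y)\le(m-1)\pi+\chi .
\end{equation}
By (i), this is a closed condition on the subspace and on $\chi$.

The subspace $y_0=\dots=y_{m-2}=0$ is $\chi$-admissible for every
$\chi$. It suffices to check vectors whose other $m$ entries are
nonzero. Let $\theta_1,\dots,\theta_m$ be the angles that make up the
length. Changing the sign of every second entry gives a chain with
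angles $\pi-\theta_i$, which leads from $y_{m-1}$ to
$-e^{i\chi}y_{m-1}$. Hence $\sum(\pi-\theta_i)\ge\pi-\chi$, which is
(\ref{adm}). Lemmas~\ref{L2} and~\ref{L3} now show that
\begin{equation}\label{Vadm}
V(k,\lambda)\text{ is $\chi(k)$-admissible for all }k>0,\ \lambda\in\Omega .
\end{equation}
In the same way, for real $\lambda$ the space $V(k,\lambda)$ is
$0$-admissible wherever $\psi(k)>\lambda$.

\begin{lemma}\label{L4}
Let $k_*\ge0$, and suppose that $P\ne0$ immediately to the right of
$k_*$. Let $y$ be a nonzero solution with $y_j(k_*)=0$ for $j\in J$. If
$k_*=0$, suppose that $0\in J$. Then the directions
$\omega_j=\lim_{k\downarrow k_*}y_j/|y_j|$ exist, and
$\omega_j=-\omega_{j+1}$ for $j\in J$, where
$\omega_n=\sigma e^{i\chi(k_*+)}\omega_0$. In particular, the angular
length tends to a limit that is at least $\pi|J|$.
\end{lemma}

\pf The entries have finite limits, not all zero. An entry with a
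nonzero limit has a limiting direction. By (\ref{sys}), an entry $y_j$
with limit zero is the integral from $k_*$ to $k$ of $-y_{j+1}$ against
a positive weight. For $j=n-1$ and $k_*=0$ this integral converges
because $y_0=O(k)$. So if $y_{j+1}$ has a limiting direction, $y_j$ has
the opposite one. Now work backwards around the cycle from an entry with
a nonzero limit. \eop

If $m$ entries of a solution in $V(\lambda)$ vanished at one point,
Lemma~\ref{L4} and (\ref{Vadm}) would give $m\pi\le(m-1)\pi+\chi$. This
is impossible for $\chi<\pi$. Hence
\begin{equation}\label{nz}
Y_I(k,\lambda)\ne0\quad(k>0),\qquad
\Delta_I(\lambda)\ne0\quad(0\in I),\qquad\lambda\in\Omega .
\end{equation}
The set of rates is invariant under complex conjugation, so this proves
Theorem~1 for $d=1$.

\medskip\noindent\emph{Proof of Theorem 1 for $d\ge2$.} Suppose that a
mode $\mu$ has a rate $\lambda\in\Omega$. Choose a spherical harmonic,
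of degree $l$, along which $\hat\mu$ has a nonzero component $\phi(k)$.
Then $\phi$ is bounded and solves (\ref{ode}) with $\partial_k^2$
replaced by
\[
\nabla_l^2=\partial_k^2+\frac{d-1}{k}\,\partial_k-\frac{l(l+d-2)}{k^2}.
\]
Let $h_i$ be the positive solution of $\nabla_l^2h=b_i^2h$ with
$h_i\sim k^l$ at the origin. We again obtain (\ref{sys}), now with
\[
\beta_{2i-2}=h_i'/h_i,\qquad\beta_{2i-1}=-h_i'/h_i-(d-1)/k .
\]
The equation differs from (\ref{ode}) by terms $O(1/k)\,\phi^{(r)}$,
$r<n$. They add to (\ref{en0}) a term bounded by
$C\int k^{s-1}|\phi|\sum_{r<n}|\phi^{(r)}|\,dk$, which is absorbed as
before. So Lemma~\ref{L2} and (\ref{Vadm}) remain valid, and only
Lemma~\ref{L4} at the origin needs a new argument.

The entry $y_{2i}$ is the component of
$\prod_{j\le i}(\nabla^2-b_j^2)\hat\mu$. By (\ref{reg}) this function is
continuous at the origin, and it is of class $C^2$ if $i\le m-2$. Put
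$u_{2i-2}=y_{2i-2}/h_i$, $u_{2i-1}=k^{d-1}h_iy_{2i-1}$ and
$u_{n-1}=y_{n-1}$. Then
\begin{equation}\label{rad}
-u_{2i-2}'=k^{1-d}h_i^{-2}u_{2i-1},\qquad
-u_{2i-1}'=k^{d-1}h_iy_{2i},\qquad -u_{n-1}'=\sigma Py_0 .
\end{equation}
The $m-1$ functions $u_{2i-1}=k^{d-1}(h_i'y_{2i-2}-h_iy_{2i-2}')$ tend
to zero at the origin. So does $u_0$ if $l=0$, since $\hat\mu(0)=0$. So
does $u_{n-1}$ if $l\ge1$, by continuity. In both cases $m$ of the $u_j$
tend to zero.

All the $u_j$ have finite limits. This is clear for $l=0$. Let $l\ge1$,
and suppose that $y_{2i}=O(k^s)$ for an integer $0\le s\le l$. Then
(\ref{rad}) gives $u_{2i-2}'=O(k^{s+1-l})$, and hence
$y_{2i-2}=O(k^{\min(s+1,l)})$. Also, $y_0=O(k^s)$ with $s\ge1$ implies
$y_{n-1}=O(k^s)$. Starting from $y_{n-1}=O(1)$ and going around the
cycle repeatedly, we reach $s=l$. At that point every $u_j'$ is bounded.

The limits are not all zero. Otherwise, put
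$M=\sup_{k\le\varepsilon}k^{-\max(l,1)}|y_0|$, which is finite.
Integrating (\ref{rad}) once around the cycle gives
$M\le C\varepsilon^2M$, so that $\phi=0$. The proof of Lemma~\ref{L4}
therefore applies to the $u_j$, which have the same directions as the
$y_j$. The angular length tends to at least $m\pi$, contradicting
(\ref{Vadm}). \eop

\section*{Simplicity and alternation on the line}

From now on $d=1$. A \emph{move} $I\to I'$ replaces some $j\in I$ by
$j+1\pmod n$, provided that this index is not already in $I$. Put
$\eta(I,I')=Y_{I'}/Y_I$ if $j<n-1$, and $\eta(I,I')=PY_{I'}/Y_I$ if
$j=n-1$. Differentiating a minor row by row gives
\begin{equation}\label{dY}
-\partial_k\log Y_I=\sum_{I\to I'}\eta(I,I')-\sum_{j\in I}\beta_j ,
\end{equation}
with $\beta_{n-1}=0$. In the move from $n-1$ to $0$, the factor $\sigma$
is cancelled by the reordering of the rows.

\begin{lemma}\label{L5}
For $\lambda\in\Omega$ and $k>0$, every move satisfies
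$0\le\arg\eta(I,I')\le\chi(k)$.
\end{lemma}

\pf Let $J=I\cap I'$, and let $j_1<\dots<j_m$ be the indices outside
$J$. By Cramer's rule, $V(k,\lambda)$ contains a vector that vanishes on
$J$ and has the entries
\begin{equation}\label{cramer}
y_j=(-1)^{\#\{i\in J:\,i<j\}}\,Y_{J\cup\{j\}},\qquad j\notin J .
\end{equation}
Apply Lemma~\ref{L4} to the solution through it, with $k_*=k$. Each
index in $J$ contributes $\pi$ to the limiting length and reverses the
direction. These reversals cancel the signs in (\ref{cramer}) and the
factor $\sigma$. So the limiting length is $(m-1)\pi$ plus the sum of
the angles along the chain
\[
Y_{J\cup\{j_1\}},\ \dots,\ Y_{J\cup\{j_m\}},\ e^{i\chi}Y_{J\cup\{j_1\}} .
\]
By (\ref{Vadm}) this sum is at most $\chi$. The ends of the chain differ
by the angle $\chi<\pi$, so the chain follows the shortest arc between
them monotonically. The move $I\to I'$ is one of its steps. \eop

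Consider the following cycle of $n$ moves. Starting from $I_+$, advance
each odd index, which leads to $I_-$. Then advance $2,4,\dots,n-3$, then
$0$, and finally $n-1$, which leads back to $I_+$. The product of the
ratios $\eta$ along the cycle is $P$. The sum of their arguments is thus
congruent to $\chi(k)$ modulo $2\pi$. It is continuous in $k$ and tends
to zero at infinity, so it equals $\chi(k)$. The first $n-2$ moves
connect sets containing $0$. Letting $k\to0$, we find that for these
moves
\begin{equation}\label{cyc}
\arg\frac{\Delta_{I'}}{\Delta_I}\ge0,\qquad
\sum\arg\frac{\Delta_{I'}}{\Delta_I}\le\chi(0+)<\pi,\qquad\lambda\in\Omega .
\end{equation}
In particular, each of these ratios, and also $\Delta_-/\Delta_+$, is a
meromorphic function that is real on the real axis and has nonnegative
imaginary part below it. We say that such a function is of
\emph{Herglotz type}. If it is not constant, its zeros and poles are
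real, simple and interlacing, its residues are positive, and it
decreases between poles.

\begin{lemma}\label{L6}
If $I\to I'$ is a move and $0\in I\cap I'$, then $\Delta_I$ and
$\Delta_{I'}$ have no common zero.
\end{lemma}

\pf By (\ref{nz}) and conjugation we need only consider $\lambda>0$. Let
$k_0$ be the first point where $\psi(k_0)=\lambda$. Approaching
$\lambda$ from the lower half-plane, we see that $V(k,\lambda)$ is
$\pi$-admissible for $k<k_0$. By Lemma~\ref{L4}, a nonzero solution in
$V(\lambda)$ with $y_0(0)=0$ has at most $m$ vanishing entries at the
origin.

Approaching $\lambda$ from the left, we see that $V(k_0,\lambda)$ is
$0$-admissible. Its real vectors therefore have at most $m-1$ sign
changes. Let $j$ be the first coordinate that does not vanish
identically on this space. Let $V'$ be the real space, of dimension
$m-1$, of the real solutions in $V(\lambda)$ with $y_j(k_0)=0$. At $k_0$
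they have at most $m-2$ sign changes, since a small perturbation within
$V(k_0,\lambda)$ creates one more at position $j$. For a real vector,
$\ell_\pi/\pi$ has the parity of $m$ and exceeds the number of sign
changes by at most one. So $\ell_\pi\le(m-2)\pi$ on $V'$ at $k_0$. By
Lemma~\ref{L3}, with $\chi=\pi$, the same holds for $k<k_0$.

Put $J=I\cap I'$. By Lemma~\ref{L4}, no nonzero solution in $V'$
vanishes on $J$ at the origin. Hence the $m-1$ rows of $\tilde y(0)$
indexed by $J$ are independent, and the vector (\ref{cramer}) at $k=0$
is nonzero. If $\Delta_I=\Delta_{I'}=0$, it has $m+1$ vanishing entries,
which we have excluded. \eop

The next lemma describes the region near the origin for large
$|\lambda|$. Fix a nonzero $z\in\Omega$ and $a>0$. Put
$\lambda=\Lambda z$, $\varepsilon=a\Lambda^{-1/(n-1)}$ and
$k=\varepsilon\tau$, and multiply $y_j$ by $\varepsilon^j$.

\begin{lemma}\label{L7}
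Every sequence $\Lambda\to\infty$ has a subsequence along which, for
suitable bases, the rescaled minors with $0\in I$ converge uniformly on
$0\le\tau\le1$ to functions without zeros.
\end{lemma}

\pf The rescaled system has the form (\ref{sys}), with $\beta_j\to0$
and $P=a^{n-1}(\psi(\varepsilon\tau)/\Lambda-z)/\tau$. The coefficients
of the corresponding system for $\tilde y$ converge in $L^1(0,1)$ to
those for $P=-a^{n-1}z/\tau$. Along a subsequence, orthonormal bases of
the subspaces at $\tau=1$ converge, and their limit spans an
$\arg(-z)$-admissible subspace. The minors then converge uniformly.
Lemmas~\ref{L3} and~\ref{L4} apply to the limiting system and give
(\ref{nz}) for it. \eop

\noindent\emph{Proof of Theorem 2.} We first describe the zeros of
$\Delta_\pm$. Each of $I_\pm$ takes part in one of the moves in
(\ref{cyc}). By Lemma~\ref{L6} and the Herglotz property, the zeros of
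$\Delta_\pm$ are simple.

They are also distinct. For $m=2$ this is Lemma~\ref{L6}, since
$I_+\to I_-$ is a move. For $m\ge3$, the moves in (\ref{cyc}) include
one that starts at $I_+$ and one that starts at $I_-$. At a common zero
$\lambda$, both ratios would have a pole with positive residue. At the
points $\lambda+\delta e^{-3\pi i/4}$, their arguments would each tend
to $3\pi/4$ as $\delta\downarrow0$. This contradicts (\ref{cyc}).

So the zeros of $\Delta_-$ and $\Delta_+$ are the zeros and the poles of
$\Delta_-/\Delta_+$, and they interlace. This function is positive for
$\lambda\le0$ and decreasing, so a zero of $\Delta_-$ comes first. The
sums of the indices in $I_-$ and $I_+$ differ by $m-1=(n-1)/2$. By
Lemma~\ref{L7} with $z=-1$, the ratio
$\Delta_-(-\Lambda)/\Delta_+(-\Lambda)$ therefore lies between two
positive multiples of $\Lambda^{1/2}$ for large $\Lambda$, and it cannot
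be a rational function. A function of Herglotz type with finitely many
poles is rational. Hence there are infinitely many zeros of each kind.

Next we show that every zero $\lambda$ of $\Delta_\pm$ is a rate. Take a
nonzero $\phi\in V(\lambda)$ satisfying the boundary conditions
$I_\pm$, and extend it to the line with the corresponding parity. It
belongs to $H^1(\mathbb R)$ and vanishes at the origin. So
$\phi=\hat\mu$ for some $\mu\in\mathcal M_0$ for which $f$ is
integrable. By Lemma~\ref{L1}, the function
$\widehat{\mathcal R\mu}-\phi/(1+\lambda)$ belongs to $V(-1)$ and
satisfies the same boundary conditions. It vanishes because
$\Delta_\pm(-1)\ne0$. Thus $\mathcal R\mu=\mu/(1+\lambda)$. Applying
$T_t$ gives $e^{-t}T_t\mu=\mu-(1+\lambda)\int_0^te^{-s}T_s\mu\,ds$, and
so $T_t\mu=e^{-\lambda t}\mu$.

The mode is unique up to a factor, since $\lambda$ is a simple zero of
only one of the two determinants. Suppose that there is a Jordan block.
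By (\ref{reg}), there is then a bounded $\phi_1$, satisfying the same
boundary conditions, with $(\mathcal H-\lambda)\phi_1=\phi$. Choose a
holomorphic family $\Phi(\zeta)\in V(\zeta)$ with $\Phi(\lambda)=\phi$.
Its derivative $\Phi'(\lambda)$ is bounded, by Cauchy's estimate, and
solves the same equation as $\phi_1$. So
$\phi_1-\Phi'(\lambda)\in V(\lambda)$. By adding to $\Phi$ the product
of $\zeta-\lambda$ and another such family, we can arrange that
$\Phi'(\lambda)=\phi_1$. Since $\phi$ and $\phi_1$ are $O(k)$, the
boundary values $\tilde y_j(0)$, $j\in I_\pm$, of $\Phi(\zeta)$ are then
$O((\zeta-\lambda)^2)$. Taking $\Phi$ as the first basis vector gives a
double zero of $\Delta_\pm$, a contradiction.

Finally, the spectral radius of $T_1$ on $\mathcal M_0$ is
$e^{-\lambda_1}<1$. Hence $T_t\delta_0$ converges in norm to a
stationary distribution, which is unique. The Riesz decomposition of the
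compact operator $T_1$, applied to $\mu-\mu_{\rm st}$, gives
(\ref{exp}). \eop

\section*{Asymptotic law and an exact example}

\noindent\emph{Proof of Theorem 3.} Here all $\beta_j$ vanish. Let
$\mathcal N_-$ count the zeros of $\Delta_-$, so that
$\mathcal N=2\mathcal N_-+O(1)$. Put $Y=Y_{I_-}$ and
$K=2\Lambda^{1/\alpha}$, and define for $z\in\Omega$
\[
H_\Lambda(z)=-\Lambda^{-\rho}\int_0^K\partial_k\arg Y(k,\Lambda z)\,dk
=\Lambda^{-\rho}\,\Ip\log\frac{\Delta_-(\Lambda z)}{Y(K,\Lambda z)} .
\]
This function is harmonic in the lower half-plane and vanishes for
$z\le0$. It is nonnegative by (\ref{dY}) and Lemma~\ref{L5}. For real
$z<2^\alpha$ we have $Y(K,\Lambda z)\ne0$, by $0$-admissibility and
Lemma~\ref{L4}. On that half-line the boundary values of $H_\Lambda$ are
therefore $\pi\Lambda^{-\rho}\mathcal N_-(\Lambda z)$.

To find the limit of $H_\Lambda$, we first examine the constant system
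obtained from (\ref{sys}) by taking $P=e^{i\chi}$, $0<\chi<\pi$, with
$\tau=-k$ as time. Its eigenvectors are $(1,\xi,\dots,\xi^{n-1})$, where
$\xi^n=\sigma e^{i\chi}$, and their angular lengths are $n|\arg\xi|$.
The real parts of the roots $\xi$ are distinct. The $m$ roots with the
largest real parts have $n\arg\xi=\chi+(2j-m+1)\pi$, $0\le j<m$, and
their sum is
\[
\Sigma=\frac{e^{i\chi/n}}{2\sin(\pi/2n)} .
\]
Let $E_+$ be the span of their eigenvectors, and let $E_-$ be the span
of the others. Each of the others has length at least $(m+1)\pi-\chi$.

Under the flow, a nonzero vector of $E_-$ approaches one of these other
eigenvectors, up to a scalar factor. By Lemma~\ref{L3} and (i), its
length is also at least $(m+1)\pi-\chi$, so it violates (\ref{adm}).
Every $\chi$-admissible subspace is therefore a graph over $E_+$, and by
compactness the slopes of these graphs are uniformly bounded. The flow
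contracts slopes exponentially. Consequently, $E_+$ is the only orbit
that is admissible for all real $\tau$. On $E_+$ the logarithmic
derivative of every minor equals $\Sigma$.

Now fix $z$ with $\Ip z<0$. We claim that for every $\delta>0$ there is
$a$ such that
\begin{equation}\label{wkb}
\Big|\partial_k\log Y+\frac{P^{1/n}}{2\sin(\pi/2n)}\Big|
\le\delta|P|^{1/n}\qquad\text{for }a\Lambda^{-1/(n-1)}\le k\le K .
\end{equation}
For $k\le2K$ the modulus $|P|$ is comparable to $\Lambda/k$, the
quantity $k\,\partial_k\log P$ is bounded, and $\chi$ stays in a compact
subset of $(0,\pi)$. If (\ref{wkb}) failed, it would fail along
sequences $\Lambda_i,k_i$ for which $k_i\vartheta_i\to\infty$, where
$\vartheta_i=|P(k_i)|^{1/n}$. Put $k=k_i-\tau/\vartheta_i$ and divide
$y_j$ by $\vartheta_i^j$. Along a subsequence, the system converges
locally uniformly in $\tau$ to a constant system as above. The subspaces
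converge to an orbit that is admissible for all $\tau$, hence to $E_+$.
By (\ref{dY}), the left side of (\ref{wkb}) at $k_i$ is then
$o(\vartheta_i)$. This proves the claim.

By Lemma~\ref{L7}, the change of $\arg Y$ over
$0\le k\le a\Lambda^{-1/(n-1)}$ stays bounded as $\Lambda\to\infty$.
Integrating (\ref{wkb}) with $k=\Lambda^{1/\alpha}s$, we obtain
\[
H_\Lambda(z)\longrightarrow
H(z)=\frac{1}{2\sin(\pi/2n)}\,\Ip\int_0^2
\Big(\frac{s^\alpha-z}{s}\Big)^{1/n}ds .
\]
The limit is continuous up to the real axis. For $0<z<2^\alpha$ its
boundary value is
\[
\cos\frac{\pi}{2n}\int_0^{z^{1/\alpha}}\Big(\frac{z-s^\alpha}{s}\Big)^{1/n}ds
=\frac{z^\rho}{\alpha}\cos\frac{\pi}{2n}\;
{\rm B}\Big(\frac{n-1}{n\alpha},\frac{n+1}{n}\Big).
\]
When nonnegative harmonic functions on a half-plane converge pointwise,
their representing measures converge vaguely on the boundary line. So
$\pi\Lambda^{-\rho}\mathcal N_-(\Lambda z)\,dz$ converges vaguely to
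$H(z)\,dz$ on $(0,2^\alpha)$. The densities are monotone and their limit
is continuous, so they converge at $z=1$. This proves (\ref{weyl}).

It remains to treat $m=2$, $\alpha=1$. By (\ref{dY}), the minor
$w=Y_{I_+}$ solves
\[
k\,(w'''+w)=\lambda w .
\]
By the standard asymptotics at an irregular singular point, this
equation has a basis of solutions behaving like $e^{\xi k}$ times a
power of $k$, with $\xi^3=-1$. So its decaying solution is unique up to
a factor. For $\lambda<0$, integration by parts shows that this solution
is
\[
w(k)=\int_1^\infty e^{-ks}g'(s)\,ds,\qquad
g(s)=\exp\Big(\lambda\int_s^\infty\frac{dv}{v^3-1}\Big),
\]
and $w(0)=g(\infty)-g(1)=1$. We have
$g'(s)=\lambda(s-1)^{-1-\lambda/3}\gamma(s,\lambda)$, where $\gamma$ is
smooth for $s\ge1$, entire in $\lambda$ and nonzero at $s=1$. Also
$g'=O(s^{-3})$ at infinity. Hence $w/\Gamma(1-\lambda/3)$ continues to
an entire family of decaying solutions, continuous at $k=0$. None of
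them vanishes identically, since by Watson's lemma each behaves like a
nonzero multiple of $k^{\lambda/3}e^{-k}$. Up to a nonvanishing factor,
therefore,
\[
\Delta_+(\lambda)=\frac1{\Gamma(1-\lambda/3)} ,
\]
and Theorem~2 gives $\lambda_{2j}=3j$. \eop

The two parts of Theorem~3 agree: for $m=2$ and $\alpha=1$,
Eq.~(\ref{weyl}) reads $\mathcal N(\Lambda)\sim2\Lambda/3$. By
alternation, the remaining rates of this oscillator satisfy
$3(j-1)<\lambda_{2j-1}<3j$.

We close with a comment on the scope of these results. In a steep well
the same real exponents govern the relaxation of every initial
distribution, however heavy its tails, in contrast with the parabolic
well. Eq.~(\ref{exp}) is an asymptotic expansion at long times, and we
do not claim that the modes are complete. The proof uses the
monotonicity of $\psi$ and the factorization of the force in
(\ref{sde}). It does not decide the question for double wells, for
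skewed noise, or for wells $|x|^c$ in which $c$ is not an even integer.

\section*{References}

\begingroup
\small\parindent0pt\parskip3pt

Chan, H., Fontelos, M. A. \& Gonz\'alez, M. d. M. [2024] ``Spectral
properties of L\'evy Fokker--Planck equations,'' arXiv:2411.16424.

Chechkin, A. V., Klafter, J., Gonchar, V. Yu., Metzler, R. \&
Tanatarov, L. V. [2003] ``Bifurcation, bimodality, and finite variance
in confined L\'evy flights,'' \emph{Phys. Rev. E} \textbf{67}, 010102(R).

Chechkin, A. V., Gonchar, V. Yu., Klafter, J., Metzler, R. \&
Tanatarov, L. V. [2004] ``L\'evy flights in a steep potential well,''
\emph{J. Stat. Phys.} \textbf{115}, 1505.

Dorey, P., Dunning, C. \& Tateo, R. [2000] ``Differential equations for
general $SU(n)$ Bethe ansatz systems,'' arXiv:hep-th/0008039.

Dorey, P., Dunning, C. \& Tateo, R. [2001] ``Spectral equivalences,
Bethe ansatz equations, and reality properties in PT-symmetric quantum
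mechanics,'' \emph{J. Phys. A} \textbf{34}, 5679.

Dubkov, A. A. \& Spagnolo, B. [2007] ``Langevin approach to L\'evy
flights in fixed potentials: Exact results for stationary probability
distributions,'' \emph{Acta Phys. Pol. B} \textbf{38}, 1745.

Dubkov, A. A. \& Spagnolo, B. [2013] ``Time characteristics of L\'evy
flights in a steep potential well,'' \emph{Eur. Phys. J. Spec. Top.}
\textbf{216}, 31.

Gantmacher, F. R. \& Krein, M. G. [2002] \emph{Oscillation Matrices and
Kernels and Small Vibrations of Mechanical Systems} (AMS Chelsea,
Providence).

Garbaczewski, P. \& \.Zaba, M. [2020] ``L\'evy flights in steep
potential wells: Langevin modeling versus direct response to energy
landscapes,'' arXiv:2007.03725.

Janakiraman, D. \& Sebastian, K. L. [2014] ``Unusual eigenvalue spectrum
and relaxation in the L\'evy Ornstein--Uhlenbeck process,''
arXiv:1406.0478.

Kharcheva, A. A., Dubkov, A. A., Dybiec, B., Spagnolo, B. \& Valenti, D.
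[2016] ``Spectral characteristics of steady-state L\'evy flights in
confinement potential profiles,'' \emph{J. Stat. Mech.}, 054039.

Mallet-Paret, J. \& Smith, H. L. [1990] ``The Poincar\'e--Bendixson
theorem for monotone cyclic feedback systems,'' \emph{J. Dyn. Diff.
Eq.} \textbf{2}, 367.

Milnor, J. W. [1950] ``On the total curvature of knots,'' \emph{Ann.
Math.} \textbf{52}, 248.

Ramond, T. [2026] ``Odd PT-symmetric oscillators: Counting and reality
of the spectrum through cross-ratios,'' arXiv:2612.06010.

Risken, H. [1989] \emph{The Fokker--Planck Equation} (Springer, Berlin).

Sato, K. [1999] \emph{L\'evy Processes and Infinitely Divisible
Distributions} (Cambridge University Press, Cambridge).

Schwarz, B. [1970] ``Totally positive differential systems,''
\emph{Pacific J. Math.} \textbf{32}, 203.

Shin, K. C. [2002] ``On the reality of the eigenvalues for a class of
PT-symmetric oscillators,'' \emph{Commun. Math. Phys.} \textbf{229}, 543.

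Spagnolo, B. \& Dubkov, A. A. [2008] ``Critical phenomena and diffusion
in complex systems,'' editorial, \emph{Int. J. Bifurcation and Chaos}
\textbf{18}.

Toenjes, R., Sokolov, I. M. \& Postnikov, E. B. [2013] ``Nonspectral
relaxation in one dimensional Ornstein--Uhlenbeck processes,''
\emph{Phys. Rev. Lett.} \textbf{110}, 150602.

Toenjes, R., Sokolov, I. M. \& Postnikov, E. B. [2014] ``Spectral
properties of the fractional Fokker--Planck operator for the L\'evy
flight in a harmonic potential,'' \emph{Eur. Phys. J. B} \textbf{87},
287.

Zhang, X. \& Zhang, X. [2022] ``Ergodicity of supercritical SDEs driven
by $\alpha$-stable processes and heavy-tailed sampling,''
arXiv:2201.10158.

\endgroup

\end{document}
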